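\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NULL}{\mathcal{N}}

\title{Linear mod one transformations: matching and linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the absolutely continuous invariant measure of the discontinuous map $T_\alpha(x)=\beta x+\alpha \bmod 1$ depends on $\alpha$, for an arbitrary fixed slope $\beta>1$.

We prove that, outside a set of parameters of measure zero, linear response is equivalent to matching. If the two orbits of the discontinuity meet, then the average of every Lipschitz observable is differentiable. If they do not, then no such average with positive variance is differentiable.

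As a consequence, we determine for almost every bias whether the current in the Groeneveld--Klages model of deterministic transport is differentiable. When $\beta>2$ is not an algebraic integer the current is differentiable almost nowhere, in agreement with their numerical findings. When $\beta^2=k\beta+1$ with $k\geq 2$, it is monotone and Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that a piecewise expanding map of the interval preserves an absolutely continuous measure. The \emph{linear response problem} asks whether averages with respect to this measure are differentiable when the map is perturbed (see \cite{Ba} for a survey). For piecewise expanding unimodal maps the answer is governed by the orbit of the turning point: the response is linear along perturbations tangent to the topological class \cite{BS}, and it typically fails to be so along transversal ones \cite{dLS}. A map with a jump, on the other hand, has \emph{two} singular orbits. Their contributions to the derivative have opposite signs, and one has to decide when they cancel.

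In this paper we shall answer this question, for almost every parameter, for the \emph{linear mod one transformations}. Let us fix $\beta>1$, and for $\alpha\in\RR$ define $T_\alpha:[0,1)\to[0,1)$ by
$$T_\alpha(x):=\beta x+\alpha \mod 1.$$
Each $T_\alpha$ has a unique absolutely continuous invariant probability measure $\mu_\alpha$. Given a Lipschitz function $\varphi:[0,1]\to\RR$, its \emph{response} and its \emph{variance} are
$$R_\varphi(\alpha):=\int\varphi\,d\mu_\alpha,\qquad
\sigma_\alpha^2(\varphi):=\lim_{n\to\infty}\frac1n\int\Big(\sum_{k<n}\varphi\circ T_\alpha^k-nR_\varphi(\alpha)\Big)^2d\mu_\alpha.$$

One reason for cancellation is known. We say that $T_\alpha$ has \emph{matching} if for some $n$
\begin{equation}\label{eq:matching}
T_\alpha^n(0^+)=T_\alpha^n(1^-).
\end{equation}
Conditions of this kind come from the theory of continued fractions. There they yield a formula for the variation of the entropy in terms of an integer, the matching index \cite{NN}. For continued fractions with $SL(2,\ZZ)$-branches, Carminati, Isola and Tiozzo \cite{CIT} showed that matching accounts for all the regularity of the entropy: it is analytic on the matching intervals, and it has no derivative at the remaining parameters. Our main theorem is that the same principle governs linear response, whatever the slope.

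\begin{theorem}\label{T:main}
For each $\beta>1$ there is a set $\NULL\subset\RR$ of Lebesgue measure zero such that the following holds for every $\alpha\notin\NULL$ and every Lipschitz function $\varphi$.
\begin{enumerate}
\item If $T_\alpha$ has matching, then $R_\varphi$ is $C^1$ in a neighbourhood of $\alpha$.
\item If $T_\alpha$ does not have matching and $\sigma_\alpha(\varphi)>0$, then $R_\varphi$ is not differentiable at $\alpha$.
\end{enumerate}
\end{theorem}

Part (1) is elementary, and the content of the theorem is part (2). Note that $\NULL$ does not depend on $\varphi$, and that no assumption is made on the arithmetic of $\beta$ or on the transitivity of $T_\alpha$.

Formally, the derivative of $R_\varphi$ behaves like the difference between the Birkhoff sums of $\varphi$ along the two singular orbits. Each sum is expected to behave like a random walk. However, the two walks are driven by the same parameter, and matching shows that they can be completely correlated. Thus a central limit theorem for each orbit does not decide the question. We shall prove instead a rigidity statement: if the two sums cancel, then the orbits have to meet.

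\subsection{Connection with deterministic transport}
Let us lift $T_\alpha$ to the map of the line $M(x):=\lfloor x\rfloor+\beta\{x\}+\alpha$, which describes a particle moving through a periodic array of cells. Since $M(x)-x=(\beta-1)\{x\}+\alpha$, the \emph{current} and the \emph{diffusion coefficient} of the particle are
\begin{equation}\label{eq:JD}
J(\alpha)=\alpha+(\beta-1)R_{\mathrm{id}}(\alpha),\qquad D(\alpha)=\tfrac12(\beta-1)^2\sigma^2_\alpha(\mathrm{id}).
\end{equation}
The quantity $b=\alpha+(\beta-1)/2$ is called the \emph{bias}, and plays the role of an external field. The unbiased model was studied by Klages and Dorfman \cite{KD}, and the biased one by Groeneveld and Klages \cite{GK}. The latter concluded from exact formulas and numerical evidence that the response is ``fractally nonlinear'' throughout the ergodic part of the parameter plane.

The graph of $J$ was then investigated in \cite{KK, Ko}. Keller, Howard and Klages \cite{KHK} proved that, for $\beta>2$,
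\begin{equation}\label{eq:KHK}
|J(\alpha+\delta)-J(\alpha)|=O\big(|\delta|\log(1/|\delta|)\big)
\end{equation}
uniformly in $\alpha$. This is only an upper bound, and for integer slopes one simply has $J=b$. The problem of deciding, for a given slope, where the current really fails to be differentiable has to our knowledge remained open. We obtain the following answer.

\begin{theorem}\label{T:current}
Let $\beta>1$. The current is an affine function on each matching interval. At almost every $\alpha$ without matching and with $D(\alpha)>0$, one has
$$\limsup_{\delta\to0}\frac{J(\alpha+\delta)-J(\alpha)}{\delta}=+\infty,\qquad
\liminf_{\delta\to0}\frac{J(\alpha+\delta)-J(\alpha)}{\delta}=-\infty.$$
If $\beta>2$, then $D(\alpha)>0$ for all $\alpha$.
\end{theorem}

Since matching forces $\beta$ to be an algebraic integer, this confirms the picture of \cite{GK} for the current, for all slopes $\beta>2$ outside an explicit countable set.

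\begin{corollary}\label{C:generic}
If $\beta>2$ is not an algebraic integer (for instance, $\beta=5/2$ or $\beta=\pi$), then $J$ is differentiable almost nowhere. In particular, it has infinite variation on every interval, and it is monotone on none.
\end{corollary}

Finally, we shall see that the picture can fail completely for non-integer slopes as well.

\begin{theorem}\label{T:metallic}
Let $\beta=\frac{k+\sqrt{k^2+4}}{2}$ for some integer $k\geq2$. Then $J$ is non-decreasing and Lipschitz on $\RR$.
\end{theorem}

\subsection{Earlier work on matching}
Matching for the maps $T_\alpha$ was studied by Bruin, Carminati and Kalle \cite{BCK}. They observed that it makes the invariant density piecewise constant (see also \cite{BCMP}), and proved that it holds almost everywhere for quadratic Pisot slopes and for the tribonacci slope. Dajani and Huang \cite{DH} proved that it holds almost everywhere for generalized multinacci slopes, and that a mean closely related to $R_{\mathrm{id}}$ is affine on matching intervals. Knight and Klages \cite{KnK} found linear and fractal regimes side by side in some related families with slope $2$. None of these works proves that matching is necessary for differentiability.

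The plan of comparing the two singular orbits at smaller and smaller scales is taken from \cite{CIT}, and so is the use of H\"older continuity and dimension zero in Theorem \ref{T:metallic}. In \cite{CIT}, Farey words provide a complete list of the matching intervals near a given parameter. Here there may be no matching interval at all, and the list is replaced by the argument of section \ref{S:response}. Its use of a largest family of orbits which never meet is modelled on the coincidence rank of Pisot substitutions \cite{BKw, Bar}. Takagi functions are a standard tool in deterministic diffusion (see \cite{KnK}), and our count of parameter intervals is in the spirit of \cite{Sch}.

\subsection*{Structure of the paper}
In section \ref{S:matching} we shall compute the response on matching intervals and introduce \emph{free times}, at which an orbit can be perturbed without meeting the discontinuity. In section \ref{S:takagi} we attach a Takagi function to each observable, and study the pairs of points at which its singularities cancel. Section \ref{S:response} contains the proof of Theorem \ref{T:main}, and section \ref{S:current} the applications to the current. The proofs of two technical lemmas are given in the appendix.

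\section{Matching intervals and free times}\label{S:matching}

We shall identify $[0,1)$ with the circle $\RR/\ZZ$. We denote by $\|z\|$ the distance from $z$ to $0$ on the circle, and by $|U|$ the Lebesgue measure of a set $U$. We write $T$ for $T_\alpha$ when the parameter is clear, and set
$$s_n:=1+\beta+\dots+\beta^{n-1}.$$
Note that $s_k/s_n\leq\beta^{k-n}$ for $k\leq n$.

\subsection{The singular orbits}
Given $e\in[0,1]$, let us define $e_0:=e$, and let $e_{n+1}\in[0,1)$ be $\beta e_n+\alpha \bmod 1$. We denote by $(x_n)$ and $(y_n)$ the sequences which start from $0$ and from $1$ respectively, and put
$$d_n:=y_n-x_n.$$
One has $e_n\in\beta^ne+s_n\alpha+\ZZ[\beta]$. Therefore:
\begin{equation}\label{eq:generic}
\text{if }\alpha\notin\QQ(\beta)\text{ and }e\in\QQ(\beta),\text{ then }e_1,e_2,\dots\text{ are nonzero and distinct.}
\end{equation}
In particular, for $\alpha\notin\QQ(\beta)$ the condition \eqref{eq:matching} reads $d_n=0$. Since $d_0=1$ and $\beta d_k-d_{k+1}\in\ZZ$, it can only hold if $\beta$ is an algebraic integer.

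We shall use two standard facts about the maps $T_\alpha$. First, the measure $\mu_\alpha$ is unique \cite{Ho}, so every integrable fixed point of the transfer operator $\mathcal L$ is a multiple of its density. Second, if $\varphi$ is Lipschitz with mean zero, then $n^{-1/2}\sum_{k<n}\varphi\circ T^k$ converges in law to a centred Gaussian of variance $\sigma^2_\alpha(\varphi)$, under any absolutely continuous initial distribution \cite{HK, RE, Zw}.

Let us recall Parry's formula for the density \cite{Pa}. The functions $f_k:=1_{[0,y_k)}-1_{[0,x_k)}$ satisfy $\beta\mathcal Lf_k=f_{k+1}+\beta d_k-d_{k+1}$, so $f:=\sum_{k\geq0}\beta^{-k}f_k$ is fixed by $\mathcal L$. If $\alpha\notin\QQ(\beta)$, then $f(0^+)=1$ by \eqref{eq:generic}. Hence $f$ is a positive multiple of the density. It follows that, if $\Phi$ is a primitive of $\varphi$,
\begin{equation}\label{eq:parry}
C_\alpha R_\varphi(\alpha)=\sum_{k\geq0}\beta^{-k}\big(\Phi(y_k)-\Phi(x_k)\big),
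\qquad C_\alpha:=\sum_{k\geq0}\beta^{-k}d_k>0.
\end{equation}

\subsection{The response on a matching interval}
Suppose that $\alpha\notin\QQ(\beta)$ and that $n$ is the first time with $d_n=0$. The \emph{matching interval} of $\alpha$ is the largest open interval around $\alpha$ on which $x_k$ and $y_k$ do not vanish for $1\leq k\leq n$. Its \emph{index} is the integer
\begin{equation}\label{eq:index}
\kappa:=M^n(1^-)-M^n(1^+)=(\beta-1)\sum_{k<n}d_k,
\end{equation}
that is, the number of cells between the two lifted orbits after they have matched.

\begin{proposition}\label{P:matching}
On a matching interval $C_\alpha$ is constant, the function $R_\varphi$ is $C^1$, and
$$R_\varphi'=\frac1{C_\alpha}\sum_{k<n}\beta^{-k}s_k\big(\varphi(y_k)-\varphi(x_k)\big),
\qquad J'=\frac{\kappa}{(\beta-1)C_\alpha}.$$
\end{proposition}

\begin{proof}
For $k\leq n$ the functions $x_k$ and $y_k$ are affine on the interval with the same slope $s_k$, so $d_k$ is constant. In particular $d_n=0$ and $f(0^+)=1$ throughout. Thus \eqref{eq:parry} holds on the whole interval, with sums over $k<n$, and we get the first formula by differentiating. For $\varphi=\mathrm{id}$, since $(\beta-1)\beta^{-k}s_k=1-\beta^{-k}$, it gives
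$$J'=1+\frac1{C_\alpha}\sum_{k<n}(1-\beta^{-k})d_k=\frac1{C_\alpha}\sum_{k<n}d_k.\qedhere$$
\end{proof}

As an example, let $\beta=1+\sqrt2$ and $0<\alpha<2-\sqrt2$. Then $d_1=1/\beta$ and $d_2=0$, so the index is $2$ and $J'=\beta/2$.

\subsection{Free times}

\begin{definition}
Let $\rho>0$. The time $n$ is \emph{$\rho$-free} for $e\in[0,1]$ if
$$\|e_k\|\geq\rho\beta^{k-n}\qquad\text{for }1\leq k\leq n.$$
\end{definition}

Suppose that $n$ is $\rho$-free for $e$, and let $|t|<\rho$. If we replace $\alpha$ by $\alpha+t/s_n$, then each $e_k$ with $k\leq n$ is displaced by $ts_k/s_n$, and does not cross $0$. Similarly, if we keep $\alpha$ fixed, then $T^{n-1}(e_1+\beta^{1-n}t)=e_n+t$, again with no crossing. If $0<e<1$ and $n$ is large, the same is true of $T^n(e+\beta^{-n}t)=e_n+t$.

The following lemma, which we shall prove in the appendix, says that most times are free.

\begin{lemma}\label{L:free}
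Let $\alpha_*\notin\QQ(\beta)$. There are an open interval $\Lambda\ni\alpha_*$ and constants $A>1$, $\theta<1$ such that the following holds for all $\rho>0$.
\begin{enumerate}
\item Let $e\in[0,1]$, let $1\leq n\leq m$, and let $W\subset\Lambda$ be an interval on which $e_1,\dots,e_n$ do not vanish. Then the set of $\alpha\in W$ such that $\|e_k\|<\rho\beta^{k-m}$ for some $k\in\{n,\dots,m\}$ has measure at most
$$A\rho\big(|W|+\theta^{m-n}\beta^{-n}\big).$$
\item For $\alpha=\alpha_*$ and any interval $U\subset(0,1)$,
$$\limsup_{m\to\infty}\big|\{e\in U:\ m\text{ is not $\rho$-free for }e\}\big|\leq A\rho|U|.$$
\end{enumerate}
\end{lemma}

We set $\rho_0:=1/(16A)$. Thus, for $\alpha=\alpha_*$, every large time is $\rho_0$-free for at least $7/8$ of any given interval.

\section{Takagi functions and parallel points}\label{S:takagi}

In this section we fix $\alpha\notin\QQ(\beta)$ and a function $\varphi$ with Lipschitz constant $K$ and $\sigma_\alpha(\varphi)>0$. Subtracting a constant, we may assume that $R_\varphi(\alpha)=0$. Let $\Phi$ be a primitive of $\varphi$, and define the \emph{Takagi function} $F:\RR/\ZZ\to\RR$ by
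$$F(z):=\sum_{k\geq0}\beta^{-k}\Phi(T^kz),\qquad z\in[0,1).$$

It satisfies $F=\Phi+\beta^{-1}F\circ T$, and iterating this relation shows how $F$ looks under magnification. Namely, let $I\ni0$ be an interval such that $T^k(z+\beta^{-n}I)$ avoids $0$ for $0\leq k<n$. Then for $t\in I$
\begin{equation}\label{eq:zoom}
\beta^nF(z+\beta^{-n}t)=F(T^nz+t)+Q(t),
\end{equation}
where $Q(t):=\sum_{k<n}\beta^{n-k}\Phi(T^kz+\beta^{k-n}t)$. Note that
\begin{equation}\label{eq:Q}
Q'(0)=\sum_{k<n}\varphi(T^kz),\qquad \mathrm{Lip}(Q')\leq\frac K{\beta-1}.
\end{equation}

\begin{lemma}\label{L:rough}
The function $F$ is continuous on the circle, and it is not Lipschitz on any interval.
\end{lemma}

\begin{proof}
The series converges uniformly, so $F$ is right-continuous, and it is continuous at each point whose orbit avoids $0$. If the orbit of $z$ first meets $0$ at time $k$, then
$$F(z^-)-F(z)=\beta^{-k}\sum_{j\geq0}\beta^{-j}\big(\Phi(y_j)-\Phi(x_j)\big),$$
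which vanishes by \eqref{eq:parry}.

Suppose that $F$ is Lipschitz on a neighbourhood of a compact interval $U\subset(0,1)$. Let $n$ be large and $\rho_0$-free for $z\in U$. Comparing \eqref{eq:zoom} at $t=0$ and $t=\rho_0/2$, and using \eqref{eq:Q}, we see that $\sum_{k<n}\varphi(T^kz)$ is bounded by a constant independent of $n$ and $z$. This happens on $7/8$ of $U$ for all large $n$, which contradicts the central limit theorem.
\end{proof}

\subsection{Parallel points}

\begin{definition}
Let $z,z'\in\RR/\ZZ$ and let $I\subset\RR$ be an open interval.
\begin{enumerate}
\item The points $z,z'$ are \emph{$L$-parallel} on $I$ if the function $t\mapsto F(z'+t)-F(z+t)$ has an $L$-Lipschitz derivative on $I$. They are \emph{parallel} on $I$ if this holds for some $L$.
\item They are \emph{apart} on $I$ if $T^n(z+t)\neq T^n(z'+t)$ for all $n\geq0$ and $t\in I$.
\item A \emph{bundle} on $I$ is a finite set of points which are pairwise parallel and apart on $I$.
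\end{enumerate}
\end{definition}

Being parallel on $I$ is an equivalence relation. Moreover, these notions are carried along by the dynamics. Indeed, suppose that $T^k(z+I)$ and $T^k(z'+I)$ avoid $0$ for $0\leq k<n$. By \eqref{eq:zoom}, the points $z,z'$ are parallel on $I$ if and only if their $n$-th images are parallel on $\beta^nI$. The same is clearly true of being apart.

By \eqref{eq:Q}, if $z,z'$ are $L$-parallel, then their $n$-th images are $(L_0+\beta^{-n}L)$-parallel, where
$$L_0:=\frac{2K}{\beta-1}.$$
In particular the images are $L_1$-parallel for large $n$, where $L_1:=L_0+1$.

The key property of parallel points is that they cannot be too close.

\begin{lemma}\label{L:discrete}
For all $\rho,L>0$ there is $\eta>0$ such that no two distinct points at distance at most $\eta$ are $L$-parallel on an interval of length $\rho$.
\end{lemma}

\begin{proof}
Suppose otherwise. Passing to a subsequence, we find nonzero numbers $\epsilon_i\to0$ and a compact interval $U\subset(0,1)$ such that each function $F(\cdot+\epsilon_i)-F$ has an $L$-Lipschitz derivative on a fixed neighbourhood of $U$. Choose integers $n_i$ with $\beta^{n_i}\asymp|\epsilon_i|^{-2/3}$, and set $\delta_i:=\beta^{n_i}\epsilon_i$. Then
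$$\delta_i\to0,\qquad \beta^{-n_i}/\delta_i\to0.$$
Pick $z_i\in U$ for which $n_i$ is $\rho_0$-free.

By \eqref{eq:zoom} and \eqref{eq:Q}, we can subtract an affine function from $\beta^{n_i}F(z_i+\beta^{-n_i}t)$ so as to obtain a bounded, equicontinuous sequence of functions $G_i$ on $(-\rho_0,\rho_0)$. A subsequence converges uniformly to a function
$$G(t)=F(z+t)+Q(t),$$
where $z$ is a point of the circle and $Q$ has a Lipschitz derivative.

By our assumption, the derivative of $G_i(t+\delta_i)-G_i(t)$ is $L\beta^{-n_i}$-Lipschitz. Fix $0<u<\rho_0/4$ and let $P_i(t):=G_i(t+u)-2G_i(t)+G_i(t-u)$. Then for $|t|\leq\rho_0/2$ and large $i$
$$|P_i(t+\delta_i)-P_i(t)|\leq Lu^2\beta^{-n_i}.$$
Any two points of $[-\rho_0/4,\rho_0/4]$ are joined, up to an error $|\delta_i|$, by at most $\rho_0/|\delta_i|$ steps of size $\delta_i$. Hence the oscillation of $P_i$ on this interval tends to zero.

Therefore $G(t+u)-2G(t)+G(t-u)$ does not depend on $t$, for every small $u$. It follows that $G$ is a polynomial of degree at most two near $0$. Thus $F$ is Lipschitz near $z$, which contradicts Lemma \ref{L:rough}.
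\end{proof}

\begin{proposition}\label{P:finite}
The following properties hold.
\begin{enumerate}
\item For each $\rho>0$, there are only finitely many differences $z'-z$ of points which are $L_1$-parallel on an interval of length $\rho$.
\item If $z,z'\in[0,1)$ are parallel on some interval, then $z'-z\in\QQ(\beta)$.
\item The cardinality of bundles is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose finitely many arcs $U$ of length $\rho/2$ such that every arc of length $\rho$ contains one of them. Suppose that both $F(\cdot+d)-F$ and $F(\cdot+d')-F$ have an $L_1$-Lipschitz derivative on $U$. Then two points at distance $\|d-d'\|$ are $2L_1$-parallel on an interval of length $\rho/2$. By Lemma \ref{L:discrete}, each $U$ accounts for finitely many differences.

(2) Shrink the interval $I$ so that $z+I$ and $z'+I$ avoid $0$. By Lemma \ref{L:free} (2), each large time is $\rho_0$-free for both $z+t$ and $z'+t$, for $t$ in at least $3/4$ of $I$. So there is $t\in I$ for which this happens at infinitely many times $n$. At all large such times, $T^n(z+t)$ and $T^n(z'+t)$ are $L_1$-parallel on $(-\rho_0,\rho_0)$. By (1), their difference takes the same value at two times $n\neq m$. Hence $(\beta^n-\beta^m)(z'-z)\in\ZZ[\beta]$.

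(3) Let $z^1,\dots,z^p$ be a bundle on $I$, and shrink $I$ as before. By Lemma \ref{L:free} (2), for large $n$ there is $t$ in the middle half of $I$ such that $n$ is $\rho_0$-free for at least half of the points $z^i+t$. The $n$-th images of these points are distinct, and pairwise $L_1$-parallel on $(-\rho_0,\rho_0)$. By Lemma \ref{L:discrete} they are $\eta$-separated, where $\eta$ does not depend on the bundle. Therefore $p\leq2/\eta$.
\end{proof}

\section{From linear response to matching}\label{S:response}

We shall now apply these results to the accumulation points of the pair of singular orbits.

\begin{definition}
A \emph{limit pair of radius $\rho$} for $T_\alpha$ is a limit $(x,y)$ of $(x_n,y_n)$, along a sequence of times $n\to\infty$ which are $\rho$-free for both $0$ and $1$. It \emph{merges} if
$$T^g(x+t)=T^g(y+t)\qquad\text{for some }g\geq0\text{ and }|t|<\rho.$$
\end{definition}

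The proof of Theorem \ref{T:main} has three steps. First, differentiability makes all limit pairs parallel. Second, this forces some limit pair to merge. Third, if a limit pair merges and there is no matching, then typically there are limit pairs of distinct, very close points, and these cannot be parallel.

\subsection{Typical parameters}
Let us begin with the third step, which does not involve the observable.

\begin{proposition}\label{P:typical}
Almost every $\alpha$ has the following properties.
\begin{enumerate}
\item[(a)] $\alpha\notin\QQ(\beta)$.
\item[(b)] For all $e,e'\in\QQ(\beta)\cap[0,1]$ there is $\rho>0$ such that infinitely many times are $\rho$-free for both $e$ and $e'$.
\item[(c)] If $T_\alpha$ does not have matching and some limit pair merges, then there is $\rho>0$ such that $T_\alpha$ has limit pairs $(x,y)$ of radius $\rho$ with $y-x$ nonzero and arbitrarily small.
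\end{enumerate}
\end{proposition}

\begin{proof}
Property (a) excludes a countable set. The other parameters are covered by countably many bounded intervals $\Lambda$ as in Lemma \ref{L:free}, so we may work in one of them.

For (b), let us split $\Lambda$ at the finitely many zeros of $e_1$, and apply Lemma \ref{L:free} (1) with $n=1$. We find that the set of $\alpha\in\Lambda$ for which $m$ is not $\rho$-free for $e$ has measure $O(\rho)$, uniformly in $m$. The same holds for $e'$. By Fatou's lemma, there are infinitely many common $\rho$-free times outside a set of measure $O(\rho)$. We conclude by letting $\rho\to0$, since there are countably many pairs $e,e'$.

For (c), let $\rho:=\rho_0=1/(16A)$. Given a rational $\eta\in(0,\rho)$ and an integer $N$, let $E=E(\eta,N)$ be the set of $\alpha\in\Lambda\setminus\QQ(\beta)$ without matching for which there is no time $m\geq N$ such that
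\begin{equation}\label{eq:exit}
m\text{ is $\rho$-free for $0$ and $1$},\qquad\text{and}\qquad \eta/\beta<|d_m|\leq\eta.
\end{equation}
We claim that if $\alpha_0\in E$ has a limit pair which merges, then $\alpha_0$ is not a density point of $E$.

The claim implies (c). Indeed, by the Lebesgue density theorem, almost every non-matching parameter with a merging limit pair then lies in none of the sets $E(\eta,N)$. For each $\eta$, such a parameter satisfies \eqref{eq:exit} infinitely often, so it has a limit pair of radius $\rho$ with $\eta/\beta\leq|y-x|\leq\eta$.

To prove the claim, let $(x,y)$ be a merging limit pair for $\alpha_0$, of radius $\rho'$, obtained along the times $n_i$. An equality $T^g(x+t)=T^g(y+t)$ persists when $t$ is slightly increased. Hence there is a compact interval $V\subset(-\rho',\rho')$ such that the equality holds for all $t\in V$, and the iterates of $x+t$ and $y+t$ up to time $g$ avoid $0$. Let us set
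$$W_i:=\{\alpha_0+t/s_{n_i}:\ t\in V\},\qquad n:=n_i+g.$$

For $\alpha=\alpha_0+t/s_{n_i}\in W_i$, the points $x_{n_i}$ and $y_{n_i}$ are displaced by $t$. So, if $i$ is large, for the next $g$ steps they follow the same branches as $x+t$ and $y+t$ do under $T_{\alpha_0}$. This has two consequences.
\begin{itemize}
\item There is $c>0$, independent of $i$, such that $n$ is $c$-free for $0$ and $1$ at every parameter in $W_i$.
\item The difference $d_n$ is constant on $W_i$, equal to
$$d:=\beta^g\big(d_{n_i}(\alpha_0)-(y-x)\big),$$
which tends to $0$ as $i\to\infty$.
\end{itemize}

If $d=0$, then $W_i$ is disjoint from $E$. Otherwise, let $m$ be the integer such that $\eta/\beta<\beta^{m-n}|d|\leq\eta$, and note that $m-n$ is large when $i$ is large. The inequalities $\|x_k\|,\|y_k\|\geq\rho\beta^{k-m}$ then hold on $W_i$ for all $1\leq k\leq n$. By Lemma \ref{L:free} (1), they also hold for $n\leq k\leq m$, outside a subset of $W_i$ of measure at most
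$$2A\rho\big(|W_i|+\theta^{m-n}\beta^{-n}\big).$$
Since $|W_i|\asymp\beta^{-n}$, this is less than $|W_i|/2$ for large $i$.

At the remaining parameters, $m$ is $\rho$-free for $0$ and $1$. Moreover, for $n\leq k\leq m$ we have $\beta^{k-n}|d|\leq\eta\beta^{k-m}<\|x_k\|$. So the discontinuity never separates $x_k$ from $y_k$, and by induction $d_k=\beta^{k-n}d$. Thus \eqref{eq:exit} holds.

In both cases, at least half of $W_i$ lies outside $E$. The intervals $W_i$ have length $|V|/s_{n_i}$ and lie within distance $\rho'/s_{n_i}$ of $\alpha_0$, so the claim follows.
\end{proof}

\subsection{Limit pairs are parallel}
In the next two subsections $\alpha$, $\varphi$ and $F$ are as in section \ref{S:takagi}.

\begin{proposition}\label{P:parallel}
If $R_\varphi$ is differentiable at $\alpha$, then the two points of every limit pair of radius $\rho$ are $L_0$-parallel on $(-\rho,\rho)$.
\end{proposition}

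\begin{proof}
Let $n$ run through the times which define the limit pair $(x,y)$. For $|t|<\rho$, put $\alpha':=\alpha+t/s_n$. Discarding countably many values of $t$, we may assume that $\alpha'\notin\QQ(\beta)$ for all $n$, and that the $T_\alpha$-orbits of $x+t$ and $y+t$ avoid $0$.

Let us write \eqref{eq:parry} for the parameter $\alpha'$, multiply by $\beta^n$, and split the sum at $k=n$. Since $n$ is $\rho$-free, we get
\begin{equation}\label{eq:split}
\beta^nC_{\alpha'}R_\varphi(\alpha')=Q_n(t)+F_{\alpha'}(y_n+t)-F_{\alpha'}(x_n+t).
\end{equation}
Here $x_k,y_k$ refer to the parameter $\alpha$, we have set $F_{\alpha'}:=\sum_k\beta^{-k}\Phi\circ T_{\alpha'}^k$, and
$$Q_n(t):=\sum_{k<n}\beta^{n-k}\Big(\Phi\big(y_k+t\tfrac{s_k}{s_n}\big)-\Phi\big(x_k+t\tfrac{s_k}{s_n}\big)\Big).$$
Since $s_k/s_n\leq\beta^{k-n}$, the derivative $Q_n'$ is $L_0$-Lipschitz.

The differences $d_0,\dots,d_n$ are the same for $\alpha$ and $\alpha'$, so $C_{\alpha'}\to C_\alpha$. Recalling that $R_\varphi(\alpha)=0$, we see that the left-hand side of \eqref{eq:split} tends to $\lambda t$, where $\lambda:=(\beta-1)C_\alpha R_\varphi'(\alpha)$. Moreover, by our choice of $t$, the last two terms converge term by term to $F(y+t)-F(x+t)$.

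Hence $Q_n(t)$ converges to $\lambda t-F(y+t)+F(x+t)$ for a dense set of $t$. By the Arzel\`a--Ascoli theorem and the continuity of $F$, this limit has an $L_0$-Lipschitz derivative on $(-\rho,\rho)$.
\end{proof}

\subsection{Crossing the discontinuity}
We shall now push a largest bundle onto the discontinuity. This splits it into two bundles, each defined on one side only, and the next lemma allows us to compare them.

\begin{lemma}\label{L:extend}
Suppose that $\alpha$ satisfies (a) and (b), and let $e,e'\in\QQ(\beta)\cap[0,1]$. If the points $e_1,e_1'$ are parallel and apart on $(-\epsilon,0)$, or on $(0,\epsilon)$, then they are so on a neighbourhood of $0$.
\end{lemma}

\begin{proof}
We treat the first case, since the second is symmetric. Let $n$ run through the large times which are $\rho$-free for both $e$ and $e'$. Then $e_n$ and $e_n'$ are $L_1$-parallel and apart on $(-\rho,0)$. By Proposition \ref{P:finite} (1), we may assume that $d:=e_n'-e_n$ does not depend on $n$.

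Let $O$ be the open set of points $z$ such that $z$ and $z+d$ are $L_1$-parallel and apart on some neighbourhood of $0$. It contains all the arcs $(e_n-\rho,e_n)$. So either $e_n\in O$, or $e_n$ is an endpoint of a component of $O$ of length at least $\rho$. There are finitely many such components, and the points $e_n$ are distinct by \eqref{eq:generic}. Hence $e_n\in O$ for some $n$. Since $n$ is free, we can pull back a neighbourhood of this pair to time $1$.
\end{proof}

\begin{proposition}\label{P:merge}
Suppose that $\alpha$ satisfies (a) and (b), and that the two points of every limit pair are parallel on some neighbourhood of $0$. Then some limit pair merges.
\end{proposition}

\begin{proof}
Let $p\geq1$ be the largest cardinality of a bundle, which exists by Proposition \ref{P:finite} (3).

{\bf Case A: $p=1$.} By (b) there is a limit pair. Its two points are parallel on a neighbourhood of $0$. They cannot be apart there, since they would form a bundle of two points. So the pair merges.

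\smallskip
{\bf Case B: $p\geq2$.} Take a bundle of $p$ points on an interval $I$. As long as none of its points meets $0$ when translated by $I$, its image is a bundle on $\beta I$. This cannot go on forever, because the intervals grow. So, after iterating and translating the variable $t$, we obtain a bundle
$$\{0,e^{2},\dots,e^{p}\}\quad\text{on a neighbourhood of }0.$$
The points $e^i$ lie in $(0,1)$, and by Proposition \ref{P:finite} (2) they belong to $\QQ(\beta)$.

For small $t>0$ we have $T(t)=x_1+\beta t$, while for small $t<0$ we have $T(t)=y_1+\beta t$. Thus, writing $w^i:=T(e^i)$, there is $\epsilon>0$ such that
\begin{itemize}
\item $\{w^2,\dots,w^p\}$ is a bundle on $(-\epsilon,\epsilon)$;
\item $\{x_1,w^2,\dots,w^p\}$ is a bundle on $(0,\epsilon)$;
\item $\{y_1,w^2,\dots,w^p\}$ is a bundle on $(-\epsilon,0)$.
\end{itemize}
By Lemma \ref{L:extend}, after decreasing $\epsilon$, the last two sets are also bundles on $(-\epsilon,\epsilon)$. In particular $x_1$ and $y_1$ are both parallel to $w^2$ there, hence to each other. If they were apart on a subinterval, we would get a bundle of $p+1$ points. Therefore:
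\begin{equation}\label{eq:dense}
x_1,y_1\text{ are parallel on }(-\epsilon,\epsilon),\text{ and apart on none of its subintervals.}
\end{equation}

Now let $n$ run through the large times which are $\rho$-free for $0$ and $1$, as given by (b). By \eqref{eq:dense}, the points $x_n,y_n$ are $L_1$-parallel on $(-\rho,\rho)$, and they are not apart on $(-\rho/2,\rho/2)$. By Proposition \ref{P:finite} (1), we can pass to a subsequence along which $d_n$ is constant and $(x_n,y_n)$ tends to a limit pair $(x,y)$.

For large $n$ in the subsequence, $(x_n,y_n)$ is a translate of $(x,y)$ by less than $\rho/2$. Hence $x$ and $y$ are not apart on $(-\rho,\rho)$, which means that the pair merges.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{T:main}.}
Let $\NULL$ be the set of parameters for which one of the properties of Proposition \ref{P:typical} fails. Part (1) is contained in Proposition \ref{P:matching}.

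For part (2), suppose that $\alpha\notin\NULL$ has no matching, that $\sigma_\alpha(\varphi)>0$, and that $R_\varphi$ is differentiable at $\alpha$. By Propositions \ref{P:parallel} and \ref{P:merge}, some limit pair merges. By property (c), there are limit pairs of a fixed radius $\rho$ whose points are distinct and arbitrarily close. By Proposition \ref{P:parallel} again, these points are $L_0$-parallel on $(-\rho,\rho)$. This contradicts Lemma \ref{L:discrete}.
\qed

\section{Regularity of the current}\label{S:current}

Let us first record that the diffusion never degenerates when the slope is larger than $2$. The proof is in the appendix.

\begin{lemma}\label{L:positive}
If $\beta>2$, then $\sigma_\alpha(\mathrm{id})>0$ for every $\alpha$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{T:current}.}
The first claim is part of Proposition \ref{P:matching}, and the last one follows from Lemma \ref{L:positive}. By \eqref{eq:JD} and Theorem \ref{T:main}, the current is not differentiable at almost every parameter without matching and with $D>0$. Finally, by the Denjoy--Young--Saks theorem (\cite{Sa}, Chapter IX), at almost every point where a real function has no finite derivative, its upper derivative is $+\infty$ and its lower derivative is $-\infty$.
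\qed

\medskip
Corollary \ref{C:generic} follows at once, since functions of bounded variation are differentiable almost everywhere.

\medskip
\noindent\textbf{Proof of Theorem \ref{T:metallic}.}
Let $\gamma:=1/\beta=\beta-k$. Recall that $d_{j+1}\in\beta d_j+\ZZ$ and $|d_{j+1}|<1$. Hence the only possible transitions between differences are
$$1\to\gamma\text{ or }-(1-\gamma),\qquad
\pm(1-\gamma)\to\pm\gamma\text{ or }\mp(1-\gamma),\qquad
\pm\gamma\to0.$$
So, on a matching interval, the sum of the $d_j$ is either $1+\gamma$ or $0$. By \eqref{eq:index}, the index is either $k$ or $0$. Moreover $C_\alpha\geq1-\frac1{\beta-1}$, so Proposition \ref{P:matching} gives
$$0\leq J'\leq H:=\frac k{\beta-2}$$
on every matching interval.

Let $Z$ be the complement of the union of the matching intervals. By (\cite{BCK}, Theorem 1.1), for these slopes the set of parameters without matching has Hausdorff dimension zero. Hence so does $Z$.

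Let $\epsilon>0$, and let $G$ be either of the functions $J(\alpha)+\epsilon\alpha$ and $(H+\epsilon)\alpha-J(\alpha)$. Then $G'>0$ outside $Z$. By \eqref{eq:KHK} the function $G$ is locally H\"older continuous, so $G(Z)$ has dimension zero.

Suppose that $G(\alpha_1)>G(\alpha_2)$ for some $\alpha_1<\alpha_2$, and choose a value $v\notin G(Z)$ strictly between these two. The last point of $[\alpha_1,\alpha_2]$ at which $G=v$ lies outside $Z$, and there $G'\leq0$, a contradiction. Thus $G$ is non-decreasing. Letting $\epsilon\to0$, we conclude that $J$ is non-decreasing and $H$-Lipschitz.
\qed

\subsection{Comparison with continued fractions and open questions}
For the family of \cite{CIT}, the entropy fails to be differentiable at \emph{every} parameter without matching. Theorem \ref{T:main} is only a statement about almost every parameter, and our proof gives no bound on the dimension of $\NULL$. We do not know whether one can take $\NULL$ to be countable.

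Theorem \ref{T:main} also reduces the linear response problem to an arithmetic one, namely to deciding for which algebraic integers matching is typical \cite{BCK}. We have not addressed that question here. Nor have we treated the regularity of the diffusion coefficient as a function of the bias. We expect it to be differentiable, up to a null set, only on the matching intervals of index zero.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L:free}]
Choose $N$ with $\beta^N>2$. By \eqref{eq:generic}, there are $c\in(0,1/2)$ and a bounded open interval $\Lambda\ni\alpha_*$ such that
$$\|x_i\|>c,\quad\|y_i\|>c\qquad\text{for all }\alpha\in\Lambda,\ 1\leq i\leq N.$$

(1) Let us call a zero of $e_k$ in $W$ a \emph{cut of order $k$}. Let $P_k$ be the number of intervals into which $W$ is divided by the cuts of order at most $k$, so that $P_n=1$. On each of these intervals $e_k$ is affine with slope $s_k$. We can subdivide them into at most $P_k+s_{k+N}|W|/c$ intervals of length at most $c/s_{k+N}$.

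Each of the smaller intervals contains at most one cut with order in $\{k+1,\dots,k+N\}$. Indeed, let $\alpha'$ be such a cut, of least order $j$. By induction on $i$, for $0\leq i\leq k+N-j$ we have
$$e_{j+i}(\alpha)=\begin{cases}
x_i(\alpha')+s_{j+i}(\alpha-\alpha')&\text{if }\alpha>\alpha',\\
y_i(\alpha')+s_{j+i}(\alpha-\alpha')&\text{if }\alpha<\alpha',
\end{cases}$$
and this does not vanish, because the last term is at most $c$ in absolute value. Therefore
$$P_{k+N}\leq2P_k+2s_{k+N}|W|/c.$$
Since $\beta^N>2$ and $P_k$ is non-decreasing, it follows that $P_k=O\big(2^{(k-n)/N}+\beta^k|W|\big)$.

Let $\theta_0:=2^{1/N}/\beta<1$. On each of the $P_k$ intervals, the set where $\|e_k\|<\epsilon$ has measure at most $2\epsilon/s_k$. Hence
$$\big|\{\alpha\in W:\ \|e_k\|<\epsilon\}\big|=O\Big(\epsilon\big(|W|+\theta_0^{k-n}\beta^{-n}\big)\Big).$$
We now take $\epsilon=\rho\beta^{k-m}$ and sum over $n\leq k\leq m$. As $1/\beta<\theta_0$, this gives the claim for any $\theta\in(\theta_0,1)$.

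(2) The same argument applies with $\alpha=\alpha_*$ fixed and $e\in U$ as the variable. One takes $n=0$ and replaces the slopes $s_k$ by $\beta^k$. The resulting bound is $A\rho(|U|+\theta^m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:positive}]
For $\beta>2$ the transfer operator has a spectral gap on functions of bounded variation \cite{KHK}. Moreover, the invariant density is bounded away from zero, since the function $f$ of section \ref{S:matching} satisfies $f\geq1-\frac1{\beta-1}$. In this situation, if $\sigma_\alpha(\mathrm{id})=0$, then
$$x-R_{\mathrm{id}}(\alpha)=g(x)-g(Tx)$$
almost everywhere, for some function $g$ of bounded variation \cite{RE}.

Let $\nu$ be the derivative of $g$, viewed as a signed measure of total mass zero on the circle. Let $T^*\nu$ denote its pullback to $(0,1)$ under the local homeomorphism $T:(0,1)\to\RR/\ZZ$. Differentiating, we get $dx=\nu-T^*\nu$ on $(0,1)$. Since $T^*dx=\beta\,dx$, the measure
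$$\omega:=\nu+\frac{dx}{\beta-1}$$
satisfies $\omega=T^*\omega$ on $(0,1)$. Every point of the circle has at least two preimages in $(0,1)$, so the total variation of $\omega$ is at least twice itself. Hence $\omega=0$. This is impossible, because $\omega$ has total mass $1/(\beta-1)$.
\end{proof}

\end{document}
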